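\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1in,bottom=1in,right=1in,left=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}

\newenvironment{theorem_no_number}[1]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Theorem #1.}] \itshape}{\end{trivlist}}

\newcommand{\ns}{\mathsf{NSPACE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}

\title{Conics, the Heisenberg group and EDT0L languages in logarithmic space}
\author{Claude}
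\date{Autonomous unpublished manuscript}


\keywords{quadratic Diophantine equations, equations in groups, EDT0L languages,
Heisenberg group}

\subjclass[2020]{20F10, 20F18, 68Q45, 11D09}

\begin{document}

\begin{abstract}
  Levine proved that EDT0L languages describe the solutions to one-variable
  equations in the Heisenberg group, and to two-variable quadratic equations in
  the integers. We give short, independent proofs of both theorems. The first
  reduces to one linear equation, and the second follows by running the
  Euclidean algorithm on a solution. Neither proof uses Pell's equation, and
  both lower the space needed to construct the EDT0L system from polynomial to
  logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

Writing the unknowns of an equation in a nilpotent group in coordinates turns it
into a system of polynomial equations in the integers. The difficulty of the
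equation then depends on which polynomials arise. Repin showed that solvability
of one-variable equations is decidable in finitely generated nilpotent groups of
class \(2\), and can be undecidable in class \(3\) \cite{repin}. In the
Heisenberg group \(H(\Z)\), Duchin, Liang and Shapiro showed that solvability is
decidable for single equations in any number of variables, but not for systems
\cite{DLS}.

A finer problem is to describe all of the solutions. EDT0L languages, which are
generated by applying endomorphisms to a word under the control of a finite
automaton, have proved well suited to this. Ciobanu, Diekert and Elder used them
for free groups \cite{CDE}, and Evetts and Levine for virtually abelian groups
\cite{EL}; see \cite{survey} for a survey. The main theorem of Levine's paper
\cite[Theorem 6.5]{levine} does the same for one-variable equations in
\(H(\Z)\), with an EDT0L system constructible in \(\ns(n^8 (\log n)^2)\). We
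reprove it in the following stronger form.

\begin{theorem_no_number}{\ref{heisenberg_thm}}
  Let \(w = 1\) be a one-variable equation of length \(n\) in \(H(\Z)\), and let
  \(L\) be the set of Mal'cev normal forms of its solutions. Then
  \begin{enumerate}
    \item \(L\) is an EDT0L language;
    \item An EDT0L system accepting \(L\) can be constructed in deterministic
    space \(\Oh(\log n)\).
  \end{enumerate}
\end{theorem_no_number}

The proof in \cite{levine} passes through arbitrary quadratic equations in two
integer variables. Our observation is that no such equation is needed. If the
exponent sum of the variable is non-zero, there is at most one solution. If it
is zero, the quadratic terms cancel, leaving one linear equation. The whole
proof takes about a page.

The result on quadratic equations \cite[Theorem 5.15]{levine}, for which the
bound obtained there is \(\ns(n^4 \log n)\), is of independent interest and
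occupies most of that paper. We therefore give it a short proof too.

\begin{theorem_no_number}{\ref{quadratic_thm}}
  Let \(f \in \Z[X, Y]\) have degree at most \(2\) and coefficients of absolute
  value at most \(n\), and let
  \(L = \{a^x \# b^y \mid (x, y) \in \Z^2, \ f(x, y) = 0\}\). Then
  \begin{enumerate}
    \item \(L\) is an EDT0L language over \(\{a, a^{-1}, b, b^{-1}, \#\}\);
    \item An EDT0L system accepting \(L\) can be constructed in deterministic
    space \(\Oh(\log n)\).
  \end{enumerate}
\end{theorem_no_number}

Levine's argument, which is the only earlier one that we know of, reduces to
Pell's equation by Lagrange's method. Undoing the change of variables requires
subtraction and division, neither of which is a natural operation on EDT0L
languages. These are handled by a study of the signs of recurrence sequences and
by a division lemma, and the space bound relies on estimates for fundamental
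solutions. We avoid all of this by only ever making substitutions with
non-negative integer coefficients, such as \(X \mapsto X + Y + 1\), which are
already endomorphisms of a free monoid. The one thing to prove is that each
solution can be reached by such substitutions while the coefficients of the
equation stay polynomially bounded.

Several of the ingredients are old. Taking equations as the states of an
automaton, and substitutions as its transitions, is the method of \cite{CDE},
and had been used for quadratic word equations in \cite{FMS}. That a binary
quadratic form stays bounded along the Euclidean algorithm is the mechanism
behind the reduction theory of Lagrange and Gauss, and behind Conway's river
\cite{conway}; Lemma \ref{descent_lem} is a version that allows linear terms.
The collection in Lemma \ref{collection_lem} is a standard commutator
calculation. Linear equations are known to have EDT0L solutions (see
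\cite{EL}), and the reordering argument that we use for them is the
one-dimensional Steinitz lemma, applied in the same way in \cite{CF, EW}. We
prove each of these facts in the form that we need.

Section \ref{prelim_sec} fixes the definitions. Section \ref{substitution_sec}
turns a graph of substitutions into an EDT0L system, and Section
\ref{quadratic_sec} uses this to prove Theorem \ref{quadratic_thm}. Section
\ref{heisenberg_sec} proves Theorem \ref{heisenberg_thm}, and can be read
directly after Section \ref{prelim_sec}.

\begin{ntn}
  The following conventions apply throughout.
  \begin{enumerate}
    \item \(\N = \{0, 1, 2, \ldots\}\), and \([g, h] = g^{-1} h^{-1} g h\);
    \item For \(x < 0\), the word \(a^x\) consists of \(|x|\) copies of the
    letter \(a^{-1}\);
    \item Endomorphisms of free monoids act on the right, and fix every letter
    whose image is not specified. Polynomial maps act on the left;
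    \item Constants implied by \(\Oh\) are absolute, and input sizes are taken
    to be at least \(2\);
    \item Numbered results of \cite{levine} refer to the arXiv version.
  \end{enumerate}
\end{ntn}

\section{Preliminaries}
\label{prelim_sec}

\subsection{Mal'cev normal form}

The \textit{Heisenberg group} is
\[
  H(\Z) = \langle a, b, c \mid c = [a, b], \ [a, c] = [b, c] = 1 \rangle.
\]
Each element is represented by exactly one word \(a^x b^y c^z\) with
\(x, y, z \in \Z\), its \textit{Mal'cev normal form}. As \(ba = abc^{-1}\) and
\(c\) is central, multiplication is given by
\begin{equation}
  \label{product_eqn}
  (a^i b^j c^k)(a^x b^y c^z) = a^{i + x} b^{j + y} c^{k + z - jx}.
\end{equation}

\subsection{Group equations}

A \textit{one-variable equation} \(w = 1\) of \textit{length} \(n\) is given by
a word \(w\) of length \(n\) in \(a^{\pm 1}\), \(b^{\pm 1}\), \(c^{\pm 1}\) and
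\(X^{\pm 1}\). For \(g \in H(\Z)\), let \(w(g)\) be the element obtained by
putting \(X = g\). We call \(g\) a \textit{solution} if \(w(g) = 1\).

\subsection{EDT0L languages}

\begin{dfn}
  An \textit{EDT0L system} consists of finite alphabets \(\Sigma \subseteq C\),
  a \textit{start word} \(\omega \in C^\ast\), and a finite automaton whose
  edges are labelled by endomorphisms of \(C^\ast\), the \textit{rational
  control}. It \textit{accepts} those words
  \(\omega \phi_1 \cdots \phi_k \in \Sigma^\ast\) for which
  \(\phi_1, \ldots, \phi_k\) are the labels along a path from an initial state
  to a final state. A language is \textit{EDT0L} if it is the set of words
  accepted by such a system.
\end{dfn}

We allow several initial states. They can be replaced by one new state, joined
to each of them by an edge labelled by the identity.

\subsection{Space complexity}

To \textit{construct} a system is to print its alphabets, start word and
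labelled automaton on a write-only output tape. Only the work tape counts
towards the space used. Each of our algorithms stores a bounded number of
integers of size \(n^{\Oh(1)}\), and does arithmetic with them, which takes
space \(\Oh(\log n)\). A power of a letter is printed using a counter.

\section{From substitutions to EDT0L systems}
\label{substitution_sec}

In this section we reduce Theorem \ref{quadratic_thm} to a statement about
paths in a finite graph. The \textit{height} of an integer polynomial, or of a
pair of them, is the largest absolute value of a coefficient. A \textit{quadratic
polynomial} is any element of \(\Z[X, Y]\) of degree at most \(2\), including
\(0\).

\begin{dfn}
  A \textit{substitution} is a map
  \begin{equation}
    \label{substitution_eqn}
    T(X, Y) = (m_{11} X + m_{12} Y + r_1, \ m_{21} X + m_{22} Y + r_2)
  \end{equation}
  with all six coefficients in \(\N\). The vertices of the graph \(\Gamma_B\)
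  are the quadratic polynomials of height at most \(B\). There is an edge
  labelled \(T\) from \(f\) to \(f \circ T\) whenever both are vertices and \(T\)
  is a substitution of height at most \(B\).

  We say that \(f\) \textit{yields} the point \(p\) in \(\Gamma_B\) if there is a
  path with labels \(T_1, \ldots, T_k\), where \(k \geq 0\), from \(f\) to a
  vertex \(g\) with \(g(0, 0) = 0\), such that
  \(p = T_1 \circ \cdots \circ T_k (0, 0)\).
\end{dfn}

In this situation \(p \in \N^2\) and \(f(p) = g(0, 0) = 0\). So \(f\) yields
nothing but zeros of \(f\), whatever the value of \(B\). Increasing \(B\) only
adds paths.

\begin{ex}
  Let \(M = (X + Y, Y)\) and \(M' = (X, X + Y)\). The graph \(\Gamma_2\) contains
  the cycle
  \begin{align*}
    X^2 - 2Y^2 - 1 & \xrightarrow{M} X^2 + 2XY - Y^2 - 1
    \xrightarrow{M'} 2X^2 - Y^2 - 1 \\
    & \xrightarrow{M'} X^2 - 2XY - Y^2 - 1 \xrightarrow{M} X^2 - 2Y^2 - 1.
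  \end{align*}
  The constant substitution \((1, 0)\) leads from \(X^2 - 2Y^2 - 1\) to \(0\).
  Going round the cycle some number of times before taking this edge yields the
  zeros \((1, 0), (3, 2), (17, 12), \ldots\).
\end{ex}

\begin{lem}
  \label{graph_lem}
  Let \(f\) be a vertex of \(\Gamma_B\), where \(B \geq 2\). Suppose that each of
  the four polynomials \(f(\pm X, \pm Y)\) yields all of its zeros in \(\N^2\).
  Then \(\{a^x \# b^y \mid (x, y) \in \Z^2, \ f(x, y) = 0\}\) is accepted by an
  EDT0L system that can be constructed from \(f\) and \(B\) in space
  \(\Oh(\log B)\).
\end{lem}

\begin{proof}
  Add letters \(X_a, Y_a, X_b, Y_b\) to \(\{a, a^{-1}, b, b^{-1}, \#\}\), and use
  the start word \(X_a \# Y_b\). For each choice of signs
  \(\sigma_a, \sigma_b \in \{1, -1\}\), take a copy of \(\Gamma_B\) with initial
  state \(f(\sigma_a X, \sigma_b Y)\). In this copy, replace the label
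  \eqref{substitution_eqn} by the endomorphism
  \[
    X_d \mapsto X_d^{m_{11}} Y_d^{m_{12}} d^{\sigma_d r_1}, \qquad
    Y_d \mapsto X_d^{m_{21}} Y_d^{m_{22}} d^{\sigma_d r_2}
    \qquad (d \in \{a, b\}).
  \]
  Join each vertex \(g\) with \(g(0, 0) = 0\) to a new final state, by an edge
  that erases the four added letters.

  Follow a path from an initial state with original labels \(T_1, \ldots, T_k\),
  and write \(T_1 \circ \cdots \circ T_k = (U, V)\). By induction on \(k\), the
  current word consists of \(X_a\), \(Y_a\) and \(a^{\sigma_a}\) to the left of
  \(\#\), and the numbers of these letters are the coefficients of \(X\), \(Y\)
  and \(1\) in \(U\). The same holds to the right of \(\#\) for \(X_b\), \(Y_b\),
  \(b^{\sigma_b}\) and \(V\). The accepted words are therefore the words
  \(a^{\sigma_a x} \# b^{\sigma_b y}\) such that \(f(\sigma_a X, \sigma_b Y)\)
  yields \((x, y)\), and these form the required language.

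  To print the automaton, run through all choices of signs, vertices \(g\) and
  substitutions \(T\) of height at most \(B\), and compute \(g \circ T\). This
  involves a bounded number of integers of size \(\Oh(B^3)\).
\end{proof}

\section{Quadratic equations in the ring of integers}
\label{quadratic_sec}

We now show that the hypothesis of Lemma \ref{graph_lem} holds with \(B\)
polynomial in the height of \(f\). Only \(\log B\) matters, so we make no attempt
to keep the exponents small. We first treat zeros that lie on a line or a
parabola with small coefficients.

\begin{lem}
  \label{curve_lem}
  Let \(f\) be a quadratic polynomial of height at most \(h\). Let
  \(P = (P_1, P_2)\) be a pair of polynomials in \(\Q[Z]\) of degree at most
  \(2\), such that \(mP\) has integer coefficients and height at most \(h\) for
  some integer \(1 \leq m \leq h\). If \(p \in \N^2\) is a zero of \(f\), and
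  \(p = P(t)\) for some \(t \in \Z\), then \(f\) yields \(p\) in \(\Gamma_B\) with
  \(B = \Oh(h^{15})\).
\end{lem}

\begin{proof}
  The integer polynomials \(mP_1\), \(mP_2\) and \(m^2 (f \circ P)\) have height
  \(\Oh(h^3)\). A complex root of a non-zero integer polynomial has modulus less
  than its height plus \(1\). So there is an integer \(K = \Oh(h^3)\) exceeding
  the modulus of every root of those of the three that are non-zero.

  If \(|t| \leq K\), then \(p\) has coordinates \(\Oh(h^7)\), and the constant
  substitution with value \(p\) leads from \(f\) to \(0\) and yields \(p\). So
  assume \(|t| > K\). As \(t\) is a root of \(f \circ P\), this polynomial is zero.
  Replacing \(P(Z)\) by \(P(-Z)\) if necessary, we can write \(t = t_0 + mk\) with
  \(K < t_0 \leq K + m\) and \(k \in \N\). Expand
  \[
    P(t_0 + mZ) = v_0 + v_1 Z + v_2 Z^2.
  \]
  The vectors \(v_1\) and \(v_2\) are integral since \(mP\) has integer
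  coefficients, and hence so is \(v_0 = p - k v_1 - k^2 v_2\). If \(P_i \neq 0\),
  then all roots of \(P_i(t_0 + mZ)\) have negative real part. This polynomial is
  therefore a constant times a product of real linear and quadratic factors with
  positive coefficients. The constant is positive, because the value at \(Z = k\)
  is a coordinate of \(p\). Thus \(v_0, v_1, v_2 \in \N^2\), and
  \(T(X, Y) = v_0 + v_1 X + v_2 Y\) is a substitution of height \(\Oh(h^7)\) with
  \(T(k, k^2) = p\).

  The quadratic polynomial \(g = f \circ T\) has height \(\Oh(h^{15})\) and
  satisfies \(g(Z, Z^2) = 0\), so it is a constant multiple of \(Y - X^2\). Hence
  \(g(0, 0) = 0\), and \(S = (X + 1, \ Y + 2X + 1)\) labels a loop at \(g\). Since
  \(S^k(0, 0) = (k, k^2)\), the edge \(T\) followed by \(k\) of these loops yields
  \(p\).
\end{proof}

\begin{cor}
  \label{line_cor}
  Let \(f\) be a quadratic polynomial, and let \(\ell \in \Z[X, Y]\) have degree
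  exactly \(1\), both of height at most \(h\). Then \(f\) yields every common zero
  of \(f\) and \(\ell\) in \(\N^2\), in \(\Gamma_B\) with \(B = \Oh(h^{15})\).
\end{cor}

\begin{proof}
  Write \(\ell = \lambda X + \mu Y + \nu\), where by symmetry \(\mu \neq 0\).
  Apply Lemma \ref{curve_lem} with \(P = (Z, -(\lambda Z + \nu) / \mu)\) and
  \(m = |\mu|\).
\end{proof}

For the remaining zeros we use the Euclidean algorithm. The next definition
gives a finite set of polynomials that the algorithm will not leave.

\begin{dfn}
  Let \(R\) be a positive integer. A quadratic polynomial \(f\) is
  \textit{\(R\)-tame} if it can be written as \(f(v) = q(v + s) - N\), where
  \(s = (s_1, s_2) \in \Q^2\), \(N \in \Q\), and
  \(q = \alpha X^2 + \beta XY + \gamma Y^2\) is an integral form of discriminant
  \(D = \beta^2 - 4 \alpha \gamma\), with
  \[
    |\alpha|, \ |\gamma|, \ |s_1|, \ |s_2| \leq R, \qquad |D| \leq 4R, \qquad
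    |N| \leq R^3.
  \]
\end{dfn}

These bounds give \(\beta^2 \leq 4R + 4R^2\), so \(|\beta| \leq 3R\). It follows
that an \(R\)-tame polynomial has height at most \(6R^3\).

\begin{lem}
  \label{descent_lem}
  Let \(f\) be \(R\)-tame, and let \(p = (x, y) \in \N^2\) be a zero of \(f\) with
  \(\min(x, y, |x - y|) > 3R\). Then there are a substitution \(T\) of height at
  most \(3R\) and a point \(p' = (x', y') \in \N^2\) such that
  \begin{enumerate}
    \item \(T(p') = p\) and \(x' + y' < x + y\);
    \item \(f \circ T\) is \(R\)-tame.
  \end{enumerate}
\end{lem}

\begin{proof}
  By symmetry assume \(x > y\), and let \(M(X, Y) = (X + Y, Y)\). Choose
  \(s' \in (R - 1, R]^2\) congruent to \(M^{-1} s\) modulo \(\Z^2\). The
  coordinates of \(Ms' - s\) are integers greater than \(-1\) and at most \(3R\).
  So
  \[
    T(v) = M(v + s') - s
  \]
  is a substitution of height at most \(3R\), and it is a bijection of \(\Z^2\).
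  The point
  \[
    p' = T^{-1}(p) = (x - y + s_1 - s_2 - s_1', \ y + s_2 - s_2')
  \]
  has positive coordinates, and \(x + y \geq x' + 2y' > x' + y'\). This proves
  (1).

  For (2), we have \((f \circ T)(v) = (q \circ M)(v + s') - N\). The form
  \[
    q \circ M = \alpha X^2 + (2 \alpha + \beta) XY + q(1, 1) Y^2
  \]
  again has discriminant \(D\), so we only need to show that
  \(|q(1, 1)| \leq R\). Put \((u_1, u_2) = p + s\), so that \(u_1 > u_2 > R\) and
  \(q(u_1, u_2) = N\). Consider \(q(Z, 1)\) on the interval \([0, u_1 / u_2]\),
  which contains \(1\). Its values at the endpoints are \(\gamma\) and
  \(N / u_2^2\). It is monotone if \(\alpha = 0\), and otherwise its only critical
  value is \(-D / (4\alpha)\). Each of these values has modulus at most \(R\), and
  so \(|q(Z, 1)| \leq R\) on the whole interval.
\end{proof}

\begin{proposition}
  \label{complete_prop}
  There is an absolute constant \(\kappa \in \N\) such that every quadratic
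  polynomial of height at most \(n\) yields all of its zeros in \(\N^2\), in the
  graph \(\Gamma_B\) with \(B = \kappa n^{90}\).
\end{proposition}

\begin{proof}
  Let \(f = \alpha X^2 + \beta XY + \gamma Y^2 + \delta X + \epsilon Y + \zeta\),
  with quadratic part \(q\) and \(D = \beta^2 - 4 \alpha \gamma\). Let
  \(p = (x, y) \in \N^2\) be a zero of \(f\). Every application of Lemma
  \ref{curve_lem} or Corollary \ref{line_cor} below has \(h = \Oh(n^6)\), which
  gives the stated value of \(B\).

  \medskip \noindent
  Case 1: \(D \neq 0\). We have \(f(v) = q(v + s) - N\), where
  \[
    s = \frac{1}{D} (\beta \epsilon - 2 \gamma \delta, \
    \beta \delta - 2 \alpha \epsilon), \qquad N = q(s) - \zeta.
  \]
  Let \(R = 4n^2\). Then \(|s_i| \leq 3n^2\), \(|D| \leq 5n^2\) and
  \(|N| \leq 3nR^2 + n \leq R^3\), so \(f\) is \(R\)-tame. Apply Lemma
  \ref{descent_lem} for as long as possible; the process stops because the sum of
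  the coordinates decreases. We obtain a path in \(\Gamma_{6R^3}\) from \(f\) to an
  \(R\)-tame polynomial \(g\), with labels \(T_1, \ldots, T_k\), and a zero
  \(p' \in \N^2\) of \(g\) with \(p = T_1 \circ \cdots \circ T_k(p')\). As the lemma
  no longer applies, \(p'\) lies on a line \(X = \nu\), \(Y = \nu\) or
  \(X - Y = \nu\) with \(|\nu| \leq 3R\). By Corollary \ref{line_cor} with
  \(h = 6R^3\), the polynomial \(g\) yields \(p'\). Joining the two paths shows that
  \(f\) yields \(p\).

  \medskip \noindent
  Case 2: \(D = 0\) and \(q \neq 0\). One of \(\alpha\) and \(\gamma\) is non-zero,
  and by symmetry we may assume that \(\alpha\) is. Multiplying \(f(p) = 0\) by
  \(4 \alpha\) and completing the square gives \(t^2 = 2Ey + F\), where
  \[
    t = 2 \alpha x + \beta y + \delta, \qquad
    E = \beta \delta - 2 \alpha \epsilon, \qquad F = \delta^2 - 4 \alpha \zeta.
  \]
  If \(E = 0\), then \(|t| \leq 3n\), and we use Corollary \ref{line_cor} with
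  \(\ell = 2 \alpha X + \beta Y + \delta - t\) and \(h = 4n\). Otherwise
  \(p = P(t)\), where
  \[
    P_2 = \frac{Z^2 - F}{2E}, \qquad
    P_1 = \frac{Z - \delta - \beta P_2}{2 \alpha},
  \]
  and we use Lemma \ref{curve_lem} with \(m = |4 \alpha E|\) and \(h = 12n^3\).

  \medskip \noindent
  Case 3: \(q = 0\). If \(f\) has degree \(1\), use Corollary \ref{line_cor} with
  \(\ell = f\). Otherwise \(f = 0\), and the loops \((X + 1, Y)\) and \((X, Y + 1)\)
  yield every point of \(\N^2\).
\end{proof}

\begin{theorem}
  \label{quadratic_thm}
  Let \(f \in \Z[X, Y]\) have degree at most \(2\) and coefficients of absolute
  value at most \(n\), and let
  \(L = \{a^x \# b^y \mid (x, y) \in \Z^2, \ f(x, y) = 0\}\). Then
  \begin{enumerate}
    \item \(L\) is an EDT0L language over \(\{a, a^{-1}, b, b^{-1}, \#\}\);
    \item An EDT0L system accepting \(L\) can be constructed in deterministic
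    space \(\Oh(\log n)\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  The four polynomials \(f(\pm X, \pm Y)\) have height at most \(n\). By
  Proposition \ref{complete_prop}, Lemma \ref{graph_lem} applies with
  \(B = \kappa n^{90}\).
\end{proof}

Printing \(a^{\pm 1}\) in place of \(b^{\pm 1}\) gives the same conclusions for
\(\{a^x \# a^y \mid f(x, y) = 0\}\), the language of
\cite[Corollary 5.16]{levine}.

\section{From Heisenberg equations to linear equations}
\label{heisenberg_sec}

This section proves the main theorem, using only Section \ref{prelim_sec}. The
idea is to collect the occurrences of the variable as whole group elements,
before expanding them in coordinates. Moving the variable past a constant costs
only a linear term, and moving it past itself costs nothing.

\begin{lem}
  \label{collection_lem}
  Given an equation \(w = 1\) of length \(n\), one can compute in space
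  \(\Oh(\log n)\) integers \(e, i, j, k, \lambda, \mu\) of absolute value at most
  \(n^2\), such that for all \(g = a^x b^y c^z \in H(\Z)\),
  \begin{equation}
    \label{collected_eqn}
    w(g) = g^e a^i b^j c^{k + \lambda x + \mu y}.
  \end{equation}
\end{lem}

\begin{proof}
  For \(\sigma = \pm 1\), the product formula \eqref{product_eqn} gives
  \[
    a^i b^j a^\sigma = a^{i + \sigma} b^j c^{-\sigma j}, \qquad
    a^i b^j g^\sigma = g^\sigma a^i b^j c^{\sigma(iy - jx)}.
  \]
  Start with all six integers equal to \(0\), and read \(w\) from left to right.
  The following updates preserve \eqref{collected_eqn} for the prefix read so far:
  \[
    \begin{array}{ll}
      a^\sigma \colon & (i, k) \mapsto (i + \sigma, \ k - \sigma j), \\
      b^\sigma \colon & j \mapsto j + \sigma, \\
      c^\sigma \colon & k \mapsto k + \sigma, \\
      X^\sigma \colon & (e, \lambda, \mu) \mapsto
      (e + \sigma, \ \lambda - \sigma j, \ \mu + \sigma i).
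    \end{array}
  \]
  At all times \(|e|, |i|, |j| \leq n\), so each letter changes \(k\), \(\lambda\)
  and \(\mu\) by at most \(n\).
\end{proof}

\begin{ex}
  For \(w = X^{-1} a^2 b^3 X b^{-3} a^{-2} c\) we get \(w(g) = c^{1 - 3x + 2y}\).
  The solutions are the elements \(a^x b^y c^z\) with \(3x - 2y = 1\).
\end{ex}

\begin{theorem}
  \label{heisenberg_thm}
  Let \(w = 1\) be a one-variable equation of length \(n\) in \(H(\Z)\), and let
  \(L\) be the set of Mal'cev normal forms of its solutions. Then
  \begin{enumerate}
    \item \(L\) is an EDT0L language;
    \item An EDT0L system accepting \(L\) can be constructed in deterministic
    space \(\Oh(\log n)\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Compute \(e, i, j, k, \lambda, \mu\) as in Lemma \ref{collection_lem}, and let
  \(g = a^x b^y c^z\).

  \medskip \noindent
  Case 1: \(e \neq 0\). Induction on \(|e|\) using \eqref{product_eqn} gives
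  \(g^e = a^{ex} b^{ey} c^{ez - e(e - 1)xy/2}\). So \(w(g) = 1\) if and only if
  \[
    ex = -i, \qquad ey = -j, \qquad
    ez = \tfrac{1}{2} e(e - 1) xy + eiy - k - \lambda x - \mu y.
  \]
  These equations determine \(x\), \(y\) and \(z\) in turn, and each has size
  \(n^{\Oh(1)}\). If one of them is not an integer, then \(L\) is empty, and we
  print a system with no final state. Otherwise we print the system with start
  word \(a^x b^y c^z\), no edges, and one state, which is both initial and final.

  \medskip \noindent
  Case 2: \(e = 0\). By \eqref{collected_eqn}, \(L\) is empty unless \(i = j = 0\),
  in which case
  \[
    L = \{a^x b^y c^z \mid x, y, z \in \Z, \ k + \lambda x + \mu y = 0\}.
  \]
  Use three extra letters and the start word \(\bot_a \bot_b \bot_c\). For each
  choice of signs \(\sigma_a, \sigma_b, \sigma_c \in \{1, -1\}\), take a copy of
  the integer interval \([-n^2, n^2]\) as a set of states, with initial state
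  \(k\). Whenever both ends lie in the interval, include the edges
  \[
    \begin{array}{ll}
      s \to s + \sigma_a \lambda & \text{labelled } \bot_a \mapsto a^{\sigma_a} \bot_a, \\
      s \to s + \sigma_b \mu & \text{labelled } \bot_b \mapsto b^{\sigma_b} \bot_b, \\
      s \to s & \text{labelled } \bot_c \mapsto c^{\sigma_c} \bot_c.
    \end{array}
  \]
  Join each state \(0\) to a new final state, by an edge that erases the three
  extra letters. This system can be printed in space \(\Oh(\log n)\).

  Along any path from an initial state, and until the last edge is taken, the
  current word has the form \(a^x \bot_a b^y \bot_b c^z \bot_c\) and the current
  state is \(k + \lambda x + \mu y\). So every accepted word lies in \(L\).

  Conversely, let \(a^x b^y c^z \in L\), and choose the signs to match those of
  \(x\), \(y\) and \(z\). We must take \(|x|\), \(|y|\) and \(|z|\) steps of the three
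  kinds, in some order, without leaving the interval. When we are at \(s\), the
  unused steps sum to \(-s\). So if \(s > 0\) we can take a negative step, and if
  \(s < 0\) a positive one; if \(s = 0\) we take any unused step. As no step has
  size greater than \(n^2\), we stay in the interval. We finish at \(0\), and so
  \(a^x b^y c^z\) is accepted.
\end{proof}

\begin{rmk}
  The cancellation can also be seen in the coordinates of
  \cite[Lemma 6.4]{levine}. If \(\epsilon_1, \epsilon_2, \ldots \in \{1, -1\}\) are
  the exponents of the occurrences of \(X\) in \(w\), then up to sign the
  coefficient of \(xy\) in the exponent of \(c\) is
  \[
    \sum_r \frac{1 - \epsilon_r}{2} + \sum_{s < r} \epsilon_r \epsilon_s
    = \frac{e(e - 1)}{2},
  \]
  which vanishes when \(e = 0\). The formula printed there also includes the terms
  with \(s = r\). These should be omitted, and their presence hides the
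  cancellation.
\end{rmk}

\end{document}
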